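\documentclass[a4paper,USenglish,numberwithinsect]{lipics-v2021}

\usepackage{booktabs}
\usepackage{amsmath}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ess}{\mathcal{E}}
\DeclareMathOperator{\opt}{OPT}
\newcommand{\defbox}[2]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}\textsc{#1}\\ #2\end{minipage}}\par\medskip}

\title{A Short Proof of Search-Space Reduction via Essential Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
{\mbox{}}{}{}{}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Fixed parameter tractability}
\ccsdesc[300]{Theory of computation~Linear programming}
\keywords{essential vertices, LP rounding, chordal graphs, parameterized algorithms}
\hideLIPIcs
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
We revisit preprocessing by means of $c$-essential vertices, which are the vertices that no $c$-approximate solution can avoid. Bumpus, Jansen, and de Kroon proved that five classic vertex-deletion problems can be solved with an exponential cost governed only by the non-essential part of an optimal solution. Their proof combines several packing/covering theorems, the most involved of which is a lemma of Jansen and Pilipczuk on holes. We give a short proof whose only external tools are Menger's theorem, linear programming, and the parameterized algorithms being accelerated. It uses the same algorithm for every problem, and replaces the lemma on holes by cutting the non-neighborhood of a vertex into distance layers. As a by-product, the constant for \textsc{Chordal Vertex Deletion} improves from~$13$ to~$7$.
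\end{abstract}

\section{Introduction}\label{sec:intro}

\subparagraph*{Background and motivation}
Many algorithms for vertex-deletion problems take time exponential in the number of vertices to be deleted. A preprocessing phase can therefore save a great deal of work by identifying part of an optimal solution in advance. Bumpus, Jansen, and de Kroon~\cite{BJK} proposed a model in which such savings can be guaranteed. It has since been applied to multicut problems and \textsc{Cograph Deletion}~\cite{JV24}, and to Boolean constraint satisfaction~\cite{JV26}.

To describe the model, fix a vertex-deletion problem~$\Pi$ and write~$\opt(G)$ for its optimum on a graph~$G$. For~$c \geq 1$, a vertex is \emph{$c$-essential} if every solution that avoids it has more than~$c \cdot \opt(G)$ vertices. Let~$\Ess_c(G)$ be the set of these vertices. The preprocessing task of~\cite{BJK} is the following.

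\defbox{$c$-Essential detection for $\Pi$}{%
\textbf{Input:} A pair~$(G,k)$ of a graph and an integer.\\
\textbf{Task:} Compute~$S \subseteq V(G)$ with two guarantees:\\
\hspace*{1em}\textbf{G1}\quad $S$ is a subset of an optimal solution whenever~$k \geq \opt(G)$;\\
\hspace*{1em}\textbf{G2}\quad $S \supseteq \Ess_c(G)$ whenever~$k = \opt(G)$.}

The main theorem of~\cite{BJK} states that, for five problems, essential vertices need not be counted in the exponential part of the running time. Our aim is a proof of this theorem in which all the combinatorics, apart from Menger's theorem, is carried out from scratch in about two pages.

\subparagraph*{Results}
We prove the following statement, in which~$n = |V(G)|$.

\begin{theorem}\label{thm:main}
Let~$\Pi$, $c$, and~$f$ be given by a row of Table~\ref{table:summary}. Then \textsc{$c$-Essential detection for~$\Pi$} is solvable in polynomial time. Unless the row is marked W[1]-hard, an optimal solution for a given graph~$G$ can be computed in time~$f(\ell) \cdot n^{\Oh(1)}$, where~$\ell = \opt(G) - |\Ess_c(G)|$.
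\end{theorem}

Since~$\Ess_{13}(G) \subseteq \Ess_7(G)$, this implies~\cite[Theorem 1.1]{BJK}, together with all the detection results in the table accompanying that theorem.

\begin{table}[t]
\centering
\caption{The problems in Theorem~\ref{thm:main}. For each function~$f$, the cited algorithm tests for a solution of size at most~$b$ in time~$f(b) \cdot n^{\Oh(1)}$. The algorithm of~\cite{LN} is randomized, so the bound derived from it is randomized both here and in~\cite{BJK}.}\label{table:summary}
\small
\begin{tabular}{@{}llccr@{}} \toprule
Problem & Obstructions & $c$ & $c$ in~\cite{BJK} & $f(\ell)$ \\ \midrule
\textsc{Vertex Cover} & edges & 2 & 2 & $1.2738^\ell$~\cite{CKX} \\
\textsc{Feedback Vertex Set} (FVS) & cycles & 2 & 2 & $2.7^\ell$~\cite{LN} \\
\textsc{Directed FVS} & directed cycles & 2 & 2 & $4^\ell \cdot \ell!$~\cite{CLLOR} \\
\textsc{Odd Cycle Transversal} (OCT) & odd cycles & 2 & 2 & $2.3146^\ell$~\cite{LNRRS} \\
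\textsc{Directed OCT} & odd directed cycles & 3 & 3 & W[1]-hard~\cite{LRSZ} \\
\textsc{Chordal Vertex Deletion} & holes & 7 & 13 & $2^{\Oh(\ell \log \ell)}$~\cite{CM} \\ \bottomrule
\end{tabular}
\end{table}

\subparagraph*{Techniques}
The original proof builds its detection algorithms from problem-specific tools. It uses the Nemhauser--Trotter theorem for \textsc{Vertex Cover}, Gallai's theorem for FVS, and a reduction to non-bipartite matching for OCT. For \textsc{Chordal Vertex Deletion} it uses a linear program, which is analyzed by a lemma of Jansen and Pilipczuk~\cite{JP}: if~$G-v$ is chordal, then for some~$p$ there are~$p$ holes meeting only in~$v$, and at most~$12p$ vertices other than~$v$ that hit all holes. The proof of that lemma requires clique trees, a local search over packings of holes, and an analysis of a greedy hitting set against a local optimum. We simplify the argument in three places.

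First, and most importantly, we do not pack holes at all. Suppose that~$G-v$ is chordal, and that the vertices are weighted so that~$v$ has weight~$0$ and every hole has weight at least~$1$. Delete the vertices of weight at least~$\frac16$, and cut what remains of~$G - N[v]$ into pieces in which any two vertices are at distance less than~$\frac46$. A surviving hole consists of~$v$, two neighbors of~$v$, and a path inside one piece. Rerouting that path gives a hole of weight less than~$\frac16+\frac46+\frac16$, so no hole survives. The cutting step is known from work on \textsc{Multicut} in chordal graphs. It is due to Agrawal et al.~\cite[\S 5]{ALMSZ}, and Bla\v{z}ej et al.~\cite[Lemma 2]{BCKKSV} obtained the factor~$4$. We prove it directly from the definition of chordality. To our knowledge, its use in place of the Jansen--Pilipczuk lemma is new.

Second, we use the linear program for all six problems. Gallai's theorem and the matching reduction serve to compute integral packings in arbitrary graphs. A fractional bound does the same job, and its separation oracle needs only shortest paths. The program and the exchange argument relating it to essential vertices come from~\cite[Theorem 4.1]{BJK}. Jansen and Verhaegh~\cite{JV24} also based their results on this program, and rounded it by Menger's theorem in the case of multicuts.

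Third, the sets detected for different values of~$k$ are nested. It is therefore enough to try~$k = 0,1,2,\dots$ until a solution appears, which is then optimal for a trivial reason. This replaces the reordering of subproblems in~\cite[Theorem 5.1]{BJK}.

These savings concern the proof rather than the polynomial factor in the running time, since the ellipsoid method is now invoked for every problem.

\subparagraph*{Organization}
Section~\ref{sec:prelims} fixes notation and states the tools we cite. Section~\ref{sec:lp} reduces detection to a rounding property, which Section~\ref{sec:packing} verifies for five problems and Section~\ref{sec:layers} for \textsc{Chordal Vertex Deletion}. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:fpt}, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and have no loops or parallel edges; opposite arcs are allowed in directed graphs. In a directed graph, all walks, paths, and cycles are directed. A path may consist of one vertex, and an \emph{$(A,B)$-path} starts in~$A$ and ends in~$B$. We write~$N(v)$ and~$N[v]$ for the open and closed neighborhoods of~$v$, and~$N^+(v)$ and~$N^-(v)$ for its out- and in-neighborhoods. Given non-negative vertex weights~$x$, the \emph{weight}~$x(H)$ of a vertex set or subgraph~$H$ is the sum of~$x_u$ over its vertices~$u$. A \emph{lightest} path minimizes the weight, and a \emph{shortest} path minimizes the number of edges.

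For each problem in Table~\ref{table:summary}, a \emph{solution} is a vertex set that meets all obstructions. Every obstruction has at least two vertices, and the obstructions of~$G-X$ are exactly those of~$G$ that avoid~$X$. A \emph{hole} is an induced cycle on at least four vertices, and graphs without holes are \emph{chordal}.

\begin{observation}\label{obs:hole}
Let~$a,b$ be distinct non-adjacent neighbors of~$v$, and let~$P$ be an $(a,b)$-path with no inner vertex in~$N[v]$. Then a shortest $(a,b)$-path in~$G[V(P)]$ forms a hole with~$v$.
\end{observation}

The \emph{double cover} of~$G$ has vertex set~$V(G) \times \{0,1\}$, and an edge or arc from~$(u,i)$ to~$(w,1-i)$ whenever~$G$ has one from~$u$ to~$w$. Both copies of~$u$ inherit the weight~$x_u$. Walks from~$(u,0)$ to~$(w,1)$ correspond to $(u,w)$-walks of odd length in~$G$. Recall that every closed walk of odd length, directed or not, contains an odd cycle.

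Besides the algorithms in Table~\ref{table:summary}, we rely on two textbook results.
\begin{itemize}
\item \emph{Menger's theorem}~\cite[\S 9.1]{Schrijver}. For vertex sets~$A,B$ in a directed or undirected graph, the maximum number of vertex-disjoint $(A,B)$-paths equals the minimum size of a vertex set meeting all $(A,B)$-paths.
\item \emph{The ellipsoid method}~\cite{GLS}. A linear program over~$[0,1]^n$ whose coefficients and right-hand sides lie in~$\{0,1\}$ can be solved exactly in polynomial time, provided that for any rational point a violated constraint, if there is one, can be found in polynomial time.
\end{itemize}

\section{Detection via Linear Programming}\label{sec:lp}

Fix a problem~$\Pi$ from Table~\ref{table:summary}. For a graph~$G$ and a vertex~$v$, consider the following program.

\defbox{$v$-Avoiding LP}{%
\textbf{Objective:} minimize~$x(G)$ over~$x \in [0,1]^{V(G)}$.\\
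\textbf{Subject to:} $x_v = 0$, and~$x(C) \geq 1$ for every obstruction~$C$ of~$G$.}

It is feasible, as one can give weight~$1$ to all vertices except~$v$. Let~$\lambda(v)$ be its optimum. On input~$(G,k)$, our detection algorithm returns
\[
S_k := \{ v \in V(G) \mid \lambda(v) > k \}.
\]

\begin{lemma}\label{lem:compute}
The values~$\lambda(v)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
By the ellipsoid method, it suffices to find a lightest obstruction under given non-negative weights. Edges can be listed, and the other cases are standard path computations.
\begin{itemize}
\item For cycles, try every edge or arc~$uw$, and find a lightest $(w,u)$-path that does not use it.
\item For odd cycles, try every vertex~$u$, and find a lightest path from~$(u,0)$ to~$(u,1)$ in the double cover. Extract an odd cycle from the corresponding closed walk.
\item For holes (cf.~\cite{BJK,JP}), try every induced path~$(a,u,b)$, and find a lightest $(a,b)$-path with no inner vertex in~$N[u]$. Extract a hole using Observation~\ref{obs:hole}.
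\end{itemize}
Each trial yields an obstruction no heavier than any obstruction through the tried edge, vertex, or path, if one exists. Hence the best trial yields a lightest obstruction.
\end{proof}

The quality of~$S_k$ depends only on graphs in which a single vertex meets all obstructions.

\begin{definition}\label{def:roundable}
The problem~$\Pi$ is \emph{$\rho$-roundable} if the following holds. Whenever~$G-v$ has no obstruction and~$x$ is feasible for the \textsc{$v$-Avoiding LP} on~$G$, there is a solution for~$G$ that avoids~$v$ and has size at most~$\rho \cdot x(G)$.
\end{definition}

\begin{theorem}[{cf.~\cite[Theorem 4.1]{BJK}}]\label{thm:detect}
If~$\Pi$ is $\rho$-roundable, then~$S_k$ satisfies \textbf{G1} and \textbf{G2} for~$c = \rho+1$.
\end{theorem}
\begin{proof}
Let~$X$ be an optimal solution. Its indicator vector shows that~$\lambda(v) \leq \opt(G)$ for all~$v \notin X$. Hence~$S_k \subseteq X$ for~$k \geq \opt(G)$, which is \textbf{G1}.

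For \textbf{G2}, let~$k = \opt(G)$ and~$v \notin S_k$. The \textsc{$v$-Avoiding LP} on~$G$ has a feasible point of weight at most~$k$, whose restriction is feasible on~$G' := G - (X \setminus \{v\})$. As~$G'-v$ has no obstruction,~$G'$ has a solution~$Y$ avoiding~$v$ with~$|Y| \leq \rho k$. Then~$(X \setminus \{v\}) \cup Y$ is a solution for~$G$ of size at most~$(\rho+1)k$ that avoids~$v$, so~$v \notin \Ess_{\rho+1}(G)$.
\end{proof}

\section{Rounding via Packing Covering}\label{sec:packing}

For four of the problems, the obstructions through~$v$ are captured by paths between two vertex sets. For the three cycle problems among them, these descriptions also appear in~\cite[\S 3]{BJK}.

\begin{lemma}\label{lem:menger}
\textsc{Vertex Cover}, \textsc{Directed FVS}, and \textsc{OCT} are $1$-roundable, and \textsc{Directed OCT} is $2$-roundable.
\end{lemma}
\begin{proof}
Suppose that all $(A,B)$-paths in a weighted graph~$H$ have weight at least~$1$. Then at most~$x(H)$ of them can be pairwise disjoint, so by Menger's theorem a set of at most~$x(H)$ vertices meets them all.

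Let~$G,v,x$ be as in Definition~\ref{def:roundable}. For the first three problems take~$H := G-v$.
\begin{itemize}
\item For \textsc{Vertex Cover},~$H$ is edgeless. Let~$A = B = N(v)$.
\item For \textsc{Directed FVS}, let~$A = N^+(v)$ and~$B = N^-(v)$.
\item For OCT, properly $2$-color~$H$, and let~$A$ and~$B$ be the neighbors of~$v$ of each color.
\end{itemize}
In each case, removing~$v$ from the obstructions of~$G$ gives exactly the $(A,B)$-paths of~$H$. These have weight at least~$1$ since~$x_v = 0$, and a set meeting them all is a solution.

For \textsc{Directed OCT}, let~$H$ be the double cover of~$G-v$, with~$A = N^+(v) \times \{0\}$ and~$B = N^-(v) \times \{1\}$. An $(A,B)$-path projects to a walk that~$v$ completes to an odd closed walk. The latter contains an odd cycle, so the path has weight at least~$1$. Thus at most~$x(H) = 2x(G)$ vertices meet all $(A,B)$-paths. Their projections form a solution, because removing~$v$ from an odd cycle leaves a path that lifts to an $(A,B)$-path.
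\end{proof}

For undirected cycles we use the classical greedy rule for hitting subtrees of a tree.

\begin{lemma}\label{lem:fvs}
\textsc{FVS} is $1$-roundable.
\end{lemma}
\begin{proof}
Let~$G,v,x$ be as in Definition~\ref{def:roundable}; we use induction on~$|V(G)|$. If~$G$ is acyclic, take the empty set. Otherwise some tree of the forest~$G-v$ contains at least two neighbors of~$v$. Root this tree, and let~$u$ be a deepest vertex whose subtree~$F$ contains at least two neighbors of~$v$. Then~$F$ and~$v$ together contain a cycle, so~$x(F) \geq 1$. By induction,~$G - V(F)$ has a solution~$Y$ avoiding~$v$ with~$|Y| \leq x(G)-1$. By the choice of~$u$, each tree of~$F-u$ is joined to the rest of~$G-u$ by at most one edge. Hence no cycle of~$G-u$ meets~$F$, and~$Y \cup \{u\}$ is the required solution.
\end{proof}

\section{Rounding via Distance Layers}\label{sec:layers}

We first show how to cut a weighted chordal graph into pieces of small diameter. The next lemma is a form of the multicut rounding of~\cite{ALMSZ,BCKKSV}, and uses their randomly shifted layers. We analyze the layers by the argument behind Dirac's theorem~\cite{Dirac} that minimal separators of chordal graphs are cliques.

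\begin{lemma}\label{lem:layers}
Let~$\delta > 0$ and let~$K$ be a chordal graph with vertex weights~$0 \leq x_u < \delta$. There is a set~$Z \subseteq V(K)$ with~$|Z| \leq x(K)/\delta$ such that any two vertices in the same component of~$K-Z$ are joined in~$K$ by a path of weight less than~$4\delta$.
\end{lemma}
\begin{proof}
By treating components separately, we may assume that~$K$ is connected. Fix a vertex~$r$, let~$d(u)$ be the weight of a lightest $(r,u)$-path, and set~$I_u := [d(u)-x_u,\, d(u)]$. We have
\begin{equation}\label{eq:edge}
d(w) - x_w \leq d(u) \qquad \text{whenever~$u$ and~$w$ are adjacent,}
\end{equation}
so the intervals of adjacent vertices intersect. Let~$Z$ consist of the vertices~$u$ for which~$I_u$ meets~$\theta + \delta\mathbb{Z}$. For uniformly random~$\theta \in [0,\delta)$, vertex~$u$ belongs to~$Z$ with probability~$x_u/\delta$. We can therefore fix~$\theta$ such that~$|Z| \leq x(K)/\delta$.

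Let~$C$ be a component of~$K-Z$. The union of its intervals is an interval avoiding~$\theta + \delta\mathbb{Z}$, so it lies in~$(t,t+\delta)$ for some~$t$. Call a vertex~$z$ of~$K$ \emph{low} if~$d(z) < t$, and \emph{high} if~$d(z) - x_z \geq t$. All vertices of~$C$ are high. No vertex is both low and high, and by~\eqref{eq:edge} no edge joins a low vertex to a high one.

For each~$u \in V(C)$ fix a lightest $(r,u)$-path, and let~$u'$ be its first vertex that is not low. Every later vertex~$z$ is high, since~$d(z)-x_z$ is the $d$-value of its predecessor and hence at least~$d(u') \geq t$. The subpath~$P_u$ from~$u'$ to~$u$ has weight~$x_{u'} + (d(u) - d(u')) < 2\delta$.

\begin{claim}
For all~$u,w \in V(C)$, the vertices~$u'$ and~$w'$ are equal or adjacent.
\end{claim}
\begin{claimproof}
Suppose not. Then~$r$ is low, as otherwise~$u' = w' = r$. Following the fixed paths from~$u'$ back to~$r$ and on to~$w'$ gives a walk whose inner vertices are low. Following~$P_u$, a $(u,w)$-path in~$C$, and the reverse of~$P_w$ gives a walk whose inner vertices are high. Take a shortest $(u',w')$-path of each of these two kinds. Both are induced and have an inner vertex, and their interiors are disjoint and non-adjacent. Together they form a hole in~$K$, a contradiction.
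\end{claimproof}

Hence~$K[V(P_u) \cup V(P_w)]$ is connected and has weight less than~$4\delta$, so it contains the desired $(u,w)$-path.
\end{proof}

We apply the lemma to the non-neighbors of~$v$, so that the paths it supplies can be completed to holes through~$v$.

\begin{lemma}\label{lem:chordal}
\textsc{Chordal Vertex Deletion} is $6$-roundable.
\end{lemma}
\begin{proof}
Let~$G,v,x$ be as in Definition~\ref{def:roundable}, and let~$D := \{u \in V(G) \mid x_u \geq \frac16\}$. Apply Lemma~\ref{lem:layers} with~$\delta = \frac16$ to the chordal graph~$K := G - (N[v] \cup D)$ to obtain a set~$Z$. Then~$Y := D \cup Z$ avoids~$v$, and~$|Y| \leq 6x(D) + 6x(K) \leq 6x(G)$.

Suppose that~$G-Y$ has a hole. It passes through~$v$, since~$G-v$ is chordal. Let~$a,b$ be the neighbors of~$v$ on the hole; they are non-adjacent and lie outside~$D$. The remaining vertices of the hole form a path in~$K-Z$ from a neighbor~$u$ of~$a$ to a neighbor~$w$ of~$b$, where possibly~$u=w$. By the choice of~$Z$, there is a $(u,w)$-path~$P$ in~$K$ with~$x(P) < \frac46$. As~$P$ avoids~$N[v]$, Observation~\ref{obs:hole} applies to the path~$(a,P,b)$. It yields a hole of~$G$ of weight at most
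\[
x_v + x_a + x(P) + x_b < 0 + \tfrac16 + \tfrac46 + \tfrac16 = 1,
\]
contradicting the feasibility of~$x$. Hence~$Y$ is a solution.
\end{proof}

\section{Consequences for Parameterized Algorithms}\label{sec:fpt}

It remains to combine the sets~$S_k$ with the algorithms in Table~\ref{table:summary}. Each of these gives an algorithm~$\mathcal{A}$ that, on input~$(H,b)$, returns a solution for~$H$ of size at most~$b$ or reports that none exists, in time~$f(b) \cdot |V(H)|^{\Oh(1)}$ with~$f$ non-decreasing. Indeed, while a yes-instance~$(H,b)$ has an obstruction, we can try all vertices to find some~$u$ for which~$(H-u,b-1)$ is a yes-instance. For the randomized algorithm of~\cite{LN}, we repeat each call~$\Oh(n)$ times, so that all answers below are correct except with probability at most~$3^{-n}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:menger}, \ref{lem:fvs}, and~\ref{lem:chordal}, the problem~$\Pi$ is $(c-1)$-roundable. Lemma~\ref{lem:compute} and Theorem~\ref{thm:detect} therefore give the statement on detection.

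To solve~$\Pi$ on~$G$, run~$\mathcal{A}$ on~$(G - S_k,\, k - |S_k|)$ for~$k = 0,1,\dots,n$, skipping calls with a negative budget. As soon as a call returns a set~$Y$, output~$S_k \cup Y$ and stop.

A successful call gives a solution for~$G$ of size at most~$k$, so no call with~$k < \opt(G)$ succeeds. The call with~$k = \opt(G)$ succeeds by \textbf{G1}. Hence the output is optimal. For every~$k \leq \opt(G)$, the definition of~$S_k$ and \textbf{G2} give~$S_k \supseteq S_{\opt(G)} \supseteq \Ess_c(G)$. Each of the at most~$n+1$ calls therefore has budget
\[
k - |S_k| \leq \opt(G) - |\Ess_c(G)| = \ell,
\]
and the total running time is~$f(\ell) \cdot n^{\Oh(1)}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We derived the search-space reduction theorem of~\cite{BJK} from one linear program and three elementary rounding arguments. For holes, this was possible because detection only requires comparing a solution with a fractional one. The stronger comparison with an integral packing, which is the content of the Jansen--Pilipczuk lemma, is neither needed nor reproved here.

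What is the least~$\rho$ for which \textsc{Chordal Vertex Deletion} is $\rho$-roundable? It lies between~$2$ and~$6$. For the lower bound, take a clique on~$m$ vertices and join each of them to a new vertex~$v$ by its own path of length two. Giving weight~$\frac12$ to each clique vertex is feasible, while a solution avoiding~$v$ needs~$m-1$ vertices. Theorem~\ref{thm:detect} thus cannot give a constant below~$3$ for this problem. Detecting its $2$-essential vertices in polynomial time, a question raised in~\cite{BJK}, would require a further idea.

\end{document}
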